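\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,framed,hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\nsw}{\mathrm{NSW}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\eps}{\varepsilon}
\newcommand{\val}{\mathrm{val}}

\title{A $1.433$-Approximation for Weighted Nash Social Welfare\\ via Correlated Rounding and Reallocation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The weighted Nash Social Welfare problem asks for an assignment of indivisible items that maximizes the weighted geometric mean of the agents' additive valuations. We give a randomized polynomial time $1.433$-approximation algorithm for arbitrary weights. The best previous ratio was $e^{1/e}\approx1.4447$, which is also the integrality gap of the configuration LP. For equal weights, the only earlier improvement on $e^{1/e}$ was by a very small unspecified constant.

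The algorithm rounds a fractional solution so that the agents who receive a valuable item are negatively correlated, and then moves their remaining items along alternating paths. A submodular covering function controls the gain. When this gain is small, either the relaxation overestimates the optimum, or the marginals of the covering function predict which agents receive several items in an optimal assignment. A second program exploits that prediction.
\end{abstract}

\section{Introduction}

Let $\cG$ be a set of $m$ indivisible items and $\cA$ a set of $n$ agents. Agent $i$ has a weight $w_i\ge0$, where $\sum_iw_i=1$, and values a bundle $S$ at $v_i(S)=\sum_{j\in S}v_{ij}$, where $v_{ij}\ge0$. The weighted Nash Social Welfare of an assignment $\sigma:\cG\to\cA$ is $\prod_iv_i(\sigma^{-1}(i))^{w_i}$. We measure assignments on the logarithmic scale:
\[
\nsw(\sigma)=\sum_{i\in\cA}w_i\log v_i(\sigma^{-1}(i)),\qquad \opt=\max_\sigma\nsw(\sigma).
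\]
An additive loss of $\log C$ thus corresponds to a $C$-approximation.

The objective comes from bargaining theory, where the weights model unequal entitlements \cite{Nash,Kalai}. Weights also change the algorithmic problem. An agent of tiny weight still has to receive something, so many such agents together impose hard matching constraints on everybody else.

Brown, Laddha, Pittu, and Singh \cite{BLPS} obtained the ratio $5\exp(2D_{\mathrm{KL}}(\mathbf w\,\|\,\mathbf u))$, where $\mathbf u$ is the uniform distribution, and asked for a constant. Feng and Li \cite{FL} answered with the ratio $e^{1/e}+\eps$, by rounding the configuration LP. Bei, Feng, Hu, Li, and Zhang \cite{BFHLZ} then showed that this LP has integrality gap $e^{1/e}$. So no analysis that compares against it can do better.

\subsection{Our Results and Contributions}

We show that $e^{1/e}$ is not the approximation threshold of the weighted problem.

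\begin{theorem}\label{thm:main}
There is a randomized polynomial time algorithm (Algorithm 1) that, given any instance $(\cA,\cG,\mathbf v,\mathbf w)$ of weighted Nash Social Welfare with additive valuations, returns an assignment $\sigma$ with
\[
\E[\nsw(\sigma)]\ \ge\ \opt-0.3594 .
\]
\end{theorem}

For comparison, $1/e=0.36787\ldots$ and $\log1.433=0.35977\ldots$. The loss $\opt-\nsw(\sigma)$ is non-negative, so by Markov's inequality one run gives a $1.433$-approximation with probability at least $10^{-3}$. The best of $O(\log(1/\delta))$ runs does so with probability $1-\delta$.

Theorem~\ref{thm:main} is also new for equal weights. There, Viswanathan \cite{Vis} recently improved the ratio $e^{1/e}$ of Barman, Krishnamurthy, and Vaish \cite{BKV} by an unspecified positive constant, through an analysis built on a tolerance of $10^{-10}$. That analysis is relative to the configuration LP, so by \cite{BFHLZ} it cannot extend to arbitrary weights.

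We do not determine the optimal ratio, and we do not expect $1.433$ to be optimal.

\subsection{Preliminaries}

Logarithms are natural, $t^+=\max(t,0)$, and $\log^+t=(\log t)^+$. We delete agents of weight zero and assume $\opt>-\infty$, which a matching computation can check. Variables indexed by $(i,j)$ exist only when $v_{ij}>0$. Items left unassigned are handed out arbitrarily at the end. We fix $\eps=10^{-6}$. Irrational coefficients and probabilities are computed to polynomially many bits, which costs at most $\eps$ in total.

\paragraph{Slot rounding.}
A \emph{fractional assignment} is a vector $x\ge0$ with $\sum_ix_{ij}\le1$ for every item $j$. The \emph{profile} of agent $i$ lists the items in decreasing order of $v_{ij}$ along $[0,\infty)$, with item $j$ occupying a half-open interval of length $x_{ij}$. Positions past the end hold private dummy items of value zero. Let $v_i(t)$ be the value at position $t$, and let $R_i(t)=\sum_{k\ge0}v_i(t+k)$. The following is the rounding of Shmoys and Tardos \cite{ST}, as used in \cite{FL}.

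\begin{lemma}\label{lem:slot}
Given $x$, one can sample in polynomial time an assignment in which agent $i$ receives one item from each slot $[k,k+1)$, $k\ge0$, distributed as the item at a uniformly random position of that slot. Its bundle $S_i$ satisfies $\E\log v_i(S_i)\ge\int_0^1\log R_i(u)\,du$.
\end{lemma}

We prove this and several other auxiliary statements in Appendix~\ref{app:proofs}.

\paragraph{Submodular functions.}
For $f:2^{\cA}\to\mathbb R$, the multilinear extension $F(\pi)$ is the expectation of $f$ on a random set that contains each $i$ independently with probability $\pi_i$. If $f$ is submodular, then $\partial_i\partial_{i'}F\le0$ for all $i\neq i'$.

\subsection{Technical Overview}

The following discussion is informal. Slot rounding loses $1/e$ on agents of one particular kind. With probability $1-1/e$ such an agent is \emph{high}: it receives one very valuable item. Otherwise it is \emph{low}. In both cases it also receives small items of total value $1/e$, whereas the relaxation pretends that it gets small items of value $1$ when low and none when high. The small items of the high agents are wasted, and we want to pass them on. There are three obstacles.

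\paragraph{Correlation.}
Agents that compete for the same small items may all be high together. We round in a flow network where being high is essentially an arc into the sink, which makes these events negatively correlated. The network gives low agents slightly worse bundles than slot rounding does. However, this happens only for agents on which slot rounding already loses less than $1/e$.

\paragraph{Reaching the low agents.}
A wasted item may reach a low agent only through a long alternating path of agents of tiny weight. We summarize all such paths in a submodular covering function. An exchange argument splits the available gain between two reallocations. In the first, low agents receive one item each. In the second, they receive sets of small items.

\paragraph{The integrality gap.}
On the instances of \cite{BFHLZ} no assignment can gain anything, so the analysis must use an optimal integral assignment. We compare a random set of low agents with the set $S^\star$ of agents whose optimal bundle is not dominated by one item. If the random set covers much less than $S^\star$, then the agents of $S^\star$ have unusually large marginals in the covering function. These marginals can be sampled. We use them to tilt a second program towards giving those agents several items, and this program then gains.

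\subsection{Related Work}

For equal weights, constant factors were first obtained through spending-restricted markets \cite{CG,CDG} and stable polynomials \cite{AGSS}. The problem is APX-hard \cite{Lee}. It is NP-hard to approximate below $\sqrt{8/7}\approx1.069$ \cite{GHM}, and below $(81/65)^{1/3}\approx1.076$ under the Unique Games Conjecture \cite{VisUG}. For arbitrary weights, the ratio $\sqrt2+\eps$ is known for lexicographic valuations \cite{AVY}, and $3.56+\eps$ for submodular valuations \cite{BFHLZ}.

Our starting relaxation is a form of the compact program of Feng, Hu, and Li \cite{FHL}, which extends the program of \cite{CDG}. Analyzing the rounding through the value of the poorest bundle follows \cite{BKV,FL}. The closest earlier algorithm is that of \cite{Vis}, which applies dependent rounding \cite{GKPS} to large items and then redistributes small ones, building on work on budgeted allocation \cite{KMNPS}. It reduces to the case where almost all agents agree on which items are large, a property that is not available with weights. We also use the convexity behind pipage rounding and a variant of the continuous greedy inequality \cite{CCPV}. Our exchange argument is a weighted fractional form of the Mendelsohn--Dulmage argument \cite{MD}.

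\section{Approximation Algorithm}

We use the constants
\begin{gather*}
q=0.36,\qquad B=1.05,\qquad K=2.32,\qquad \nu=\tfrac18,\qquad c=0.3575,\\
\mu=1-(1-q)^K=0.64491\ldots,\qquad \gamma=(1+\mu)\nu=0.20561\ldots,\qquad
\tau=\frac{\nu BK(\mu-q)}{(K-1)(1-\log2)}=0.214\ldots
\end{gather*}

\paragraph{Sizes and prices.}
Let $\rho(0)=0$, and for $v>0$ let
\begin{equation}\label{eq:rho}
\rho(v)=\min(1,v)+\log^+v=\max_{0<b\le1}\,b\Big(1+\log\frac vb\Big).
\end{equation}
The \emph{size} of item $j$ for agent $i$ is $a_{ij}=\min(1,v_{ij})$. The \emph{price} of item $j$ is $\alpha_j=\max_iw_i\rho(v_{ij})$. These notions depend on the units of the valuations, which the next lemma fixes.

\begin{lemma}\label{lem:scale}
In polynomial time one can round the values down by a factor of at most $e^\eps$, multiply each agent's values by a positive constant, and find a fractional assignment $x$ such that, in the resulting instance,
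\[
\sum_jx_{ij}a_{ij}=1\quad\text{for all }i,\qquad\quad
\sum_j\alpha_j\le1+U+\eps,\quad\text{where } U:=\sum_{i,j}w_ix_{ij}\log^+v_{ij}.
\]
\end{lemma}

From now on $\mathbf v$, $\nsw$, and $\opt$ refer to this instance. Passing to it changes the loss of any assignment by at most $\eps$.

\paragraph{The covering program.}
For $J\subseteq\cA$, let $f(J)$ be the value of the following linear program. Every agent may take one item, and the agents of $J$ may also take items of total size $B$.
\begin{align}
\max_{y,z\ge0}\quad&\sum_{i,j}w_i\big(y_{ij}(1+\log v_{ij})+z_{ij}a_{ij}\big)\label{eq:cov}\tag{Cover}\\
\text{s.t.}\quad&\sum_i(y_{ij}+z_{ij})\le1\ \ \forall j,\qquad \sum_jy_{ij}\le1\ \ \forall i,\qquad\sum_jz_{ij}a_{ij}\le B\cdot\one_J(i)\ \ \forall i.\notag
\end{align}
Item $j$ contributes at most $\alpha_j$ to the objective. So the \emph{uncovered price} $\Lambda(J)=\sum_j\alpha_j-f(J)$ is non-negative.

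\begin{lemma}\label{lem:sub}
The function $f$ is monotone and submodular, and $f(J\cup\{i\})-f(J)\le Bw_i$.
\end{lemma}

Let $T_\eta$ contain each agent independently with probability $\eta$, and put
\[
\bar\Lambda(\eta)=\E\,\Lambda(T_\eta),\qquad\Gamma=\bar\Lambda(q)-(1-\mu)\Lambda(\emptyset).
\]

\paragraph{The tilted program.}
For $\beta\in\{1/e,1/2\}$, let $\psi_\beta(v)=\min\{\log(1+v),\ \beta\min(1,v)+\log^+v\}$. Let $m_i$ be the smallest positive value of agent $i$. Given $\beta_i\in\{1/e,1/2\}$ for each agent, consider the following program over fractional assignments $x'$:
\begin{align}
\max\quad&\sum_iw_ig_i\label{eq:tilt}\tag{Tilted}\\
\text{s.t.}\quad&g_i\le\log\lambda-\beta_i+\sum_jx'_{ij}\,\psi_{\beta_i}(v_{ij}/\lambda)\ \ \forall i,\ \forall\lambda\in[m_i,v_i(\cG)],\qquad\sum_jx'_{ij}\ge1\ \ \forall i.\notag
\end{align}
The right side of the first constraint is $(m+1)$-Lipschitz in $\log\lambda$. Restricting $\lambda$ to a geometric grid therefore gives a linear program of polynomial size, from which we obtain a feasible solution within $\eps$ of the optimum.

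\begin{framed}
\noindent\textbf{Algorithm 1: Approximation Algorithm for Weighted Nash Social Welfare}
\begin{enumerate}
\item Scale the instance and compute $x$ by Lemma~\ref{lem:scale}.
\item Let $\sigma_0$ be the slot rounding of $x$.
\item Let $\sigma_1,\sigma_2$ be the output of Algorithm 2 on $x$.
\item Draw $\eta\in[0,q]$ with density proportional to $(1-\eta)^{-K}$, and draw $T=T_\eta$. For each $i$, set $\beta_i=1/2$ with probability $\big(f(T\cup\{i\})-f(T\setminus\{i\})\big)/(Bw_i)$, and $\beta_i=1/e$ otherwise.
\item Solve \eqref{eq:tilt} and let $\sigma_3$ be the slot rounding of its solution.
\item Output the best of $\sigma_0,\sigma_1,\sigma_2,\sigma_3$.
\end{enumerate}
\end{framed}

Write $N_k=\E[\nsw(\sigma_k)]$. The first three assignments are good when $\Gamma$ is small, and the last is good when $\Gamma$ is large.

\begin{theorem}\label{thm:round}
$(1-\gamma)N_0+\mu\nu N_1+\nu N_2\ \ge\ U-c-\nu\Gamma-\eps$.
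\end{theorem}

\begin{theorem}\label{thm:tilt}
$\tau N_3\ \ge\ \tau(\opt-1/e)+\nu\Gamma-(U-\opt)-2\eps$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Add the two inequalities. The coefficients on the left are positive and sum to $1+\tau$. So the output satisfies
\[
\E[\nsw(\sigma)]\ge\opt-\frac{c+\tau/e}{1+\tau}-3\eps .
\]
Since $\tau<0.215$ and $c<1/e$, the fraction is less than $0.35934$. The errors from Lemma~\ref{lem:scale} and from finite precision add $2\eps$.
\end{proof}

\subsection{Rounding and Reallocating}

We now describe Algorithm 2. Fix an agent, and let $a(t)$ be the size at position $t$ of its profile in $x$. For $u\in[0,1)$ put
\[
r(u)=\sum_{k\ge1}a(u+k),\qquad s(u)=a(u)+r(u),\qquad \ell=r(0).
\]
Since $a$ is non-increasing and has integral $1$,
\begin{equation}\label{eq:profile}
r(u)\le\ell\le s(u),\qquad\int_0^1s(u)\,du=1,\qquad\ell\le1 .
\end{equation}
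Define $0\le\delta\le h\le1$ and $p$ by
\[
[0,h)=\{u\in[0,1):a(u)\ge2/3\},\qquad[0,\delta)=\{u\in[0,h):r(u)\ge0.45\,\ell\},\qquad p=1-h .
\]
All items of value greater than $1$ lie in $[0,h)$. If $\ell=0$, then $a=1$ on $[0,1)$ and $\delta=h=1$. We add a subscript $i$ to these quantities when needed.

We turn $x$ into a circulation. There is a source, a sink, and a node for each item. For each agent $i$, pad the profile with dummy items until its length is $\delta$ plus a positive integer, and add the following.
\begin{itemize}
\item Two nodes $H_i$ and $H_i'$. Each item sends to $H_i$ the length of its interval inside $[0,h)$. The arc $H_i\to H_i'$ carries $h$.
\item A slot node for each interval $[\delta+k-1,\delta+k)$, $k\ge1$, of the padded profile. Each item sends to this node the length of its interval inside $[\delta+k-1,\delta+k)\setminus[0,h)$. Each slot sends one unit to the sink.
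\item An \emph{exit arc} from $H_i'$ to the sink carrying $\delta$, and a \emph{spill arc} from $H_i'$ to the first slot carrying $h-\delta$.
\end{itemize}
Arcs from the source to the items and from the sink to the source balance the flow.

\begin{framed}
\noindent\textbf{Algorithm 2: Correlated Rounding and Reallocation}
\begin{enumerate}
\item While some arc has non-integral flow, take a simple cycle of such arcs, ignoring directions. Push flow around it until some arc becomes integral. Choose the direction at random so that the expected change is zero.
\item Call agent $i$ \emph{high} if an item enters $H_i$, and call this item its \emph{top item} $j_i$. Otherwise call $i$ \emph{low}, and call the items in its slots its \emph{reserve}. Let $J$ be the set of low agents.
\item Take \eqref{eq:cov} for $J$, delete all reserve items, and require $\sum_jy_{ij}=1$ for every high agent. Let $\mathrm{LP}_1$ be this program with $z=0$. Let $\mathrm{LP}_2$ be this program with $y_{ij}=0$ for all $i\in J$.
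\item For $k=1,2$, apply slot rounding to $y+z$, where $(y,z)$ is optimal for $\mathrm{LP}_k$. Give each low agent its reserve in addition, and output the result as $\sigma_k$.
\end{enumerate}
\end{framed}

Step 1 makes at least one more arc integral in each iteration, and it preserves the expected flow on every arc. Hence agent $i$ is low with probability $p_i$. The top items form a feasible solution of both programs in Step 3.

\section{Rounding via the Covering Program}

In this section we prove Theorem~\ref{thm:round}. Let $\xi_i$ be the value of the reserve of a low agent $i$. Call an item \emph{free} if it is neither a top item nor in a reserve. The first lemma describes the outcome of Step 1.

\begin{lemma}\label{lem:flow}
The integral circulation has the following properties.
\begin{enumerate}
\item[(a)] $\E\sum_{i\notin J}w_i\log v_{ij_i}=U+\sum_iw_i\int_0^{h_i}\log a_i(u)\,du$.
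\item[(b)] $\E\sum_{j\text{ free}}\alpha_j\ge\sum_iw_i\int_0^{\delta_i}r_i(u)\,du$.
\item[(c)] Every low agent has $\xi_i\ge0.45\,\ell_i>0$, and $\E\big[\one_J(i)(\ell_i-\xi_i)^+\big]\le\int_0^{\delta_i}(\ell_i-r_i(u))\,du$.
\item[(d)] $\E\,\Lambda(J)\le\bar\Lambda(q)+B\sum_iw_i\max(h_i-\delta_i,\ q-p_i)$.
\end{enumerate}
\end{lemma}

The second lemma describes Steps 3 and 4. Let $G_k$ be the optimal value of $\mathrm{LP}_k$ minus $\sum_{i\notin J}w_i(1+\log v_{ij_i})$. Put $\omega_1=1/e$ and $\omega_2=0.45$.

\begin{lemma}\label{lem:realloc}
Fix the outcome of Step 1. Then $G_1+G_2\ge\sum_{j\text{ free}}\alpha_j-\Lambda(J)$. Moreover, for $k=1,2$,
\[
\E[\nsw(\sigma_k)]\ge\sum_{i\notin J}w_i\log v_{ij_i}+\sum_{i\in J}w_i\log\min(\xi_i,\omega_k)+G_k .
\]
\end{lemma}

The third lemma is a numerical inequality about one profile, proved in Appendix~\ref{app:agent}. Let $\varphi(\xi)=\mu\log\min(\xi,\omega_1)+\log\min(\xi,\omega_2)$.

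\begin{lemma}\label{lem:agent}
For every agent, the quantity
\begin{align*}
L={}&(1-\gamma)\Big(\int_0^h\log^+\frac1s+\int_h^1\log\frac1s\Big)+2\nu\int_0^h\log\frac1a+\int_0^\delta\Big(0.3\Big(1-\frac r\ell\Big)-\nu r\Big)\\
&+\nu p\,\big(1-\mu-\varphi(\ell)\big)+\nu B\max(h-\delta,\ q-p)
\end{align*}
is at most $c$. When $\ell=0$, the terms involving $\ell$ are read as zero.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:round}]
For $u<h$ we have $\log R(u)\ge\log^+v(u)-\log^+(1/s(u))$. For $h\le u<1$ we have $R(u)=s(u)$. So Lemma~\ref{lem:slot} gives
\begin{equation}\label{eq:n0}
N_0\ge U-\sum_iw_i\Big(\int_0^{h_i}\log^+\frac1{s_i}+\int_{h_i}^1\log\frac1{s_i}\Big).
\end{equation}
Lemma~\ref{lem:realloc} and Lemma~\ref{lem:flow}(a) give
\begin{equation}\label{eq:n12}
\mu\nu N_1+\nu N_2\ge\gamma U+\sum_iw_i\Big(\gamma\int_0^{h_i}\log a_i+\nu\,\E[\one_J(i)\varphi(\xi_i)]\Big)+\nu\,\E[\mu G_1+G_2].
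\end{equation}
For $\xi\ge0.45\,\ell$, convexity gives
\[
\nu\big(\varphi(\ell)-\varphi(\xi)\big)\le\gamma\log^+\frac\ell\xi\le\gamma\,\frac{\log(1/0.45)}{0.55}\Big(1-\frac\xi\ell\Big)^+\le0.3\Big(1-\frac\xi\ell\Big)^+ .
\]
So by Lemma~\ref{lem:flow}(c),
\begin{equation}\label{eq:phi}
\nu\,\E[\one_J(i)\varphi(\xi_i)]\ge\nu p_i\varphi(\ell_i)-0.3\int_0^{\delta_i}\Big(1-\frac{r_i}{\ell_i}\Big).
\end{equation}

It remains to bound the gains. Every solution of $\mathrm{LP}_1$ is feasible for $f(\emptyset)$. Hence $G_1\le f(\emptyset)-\sum_{i\notin J}w_i(1+\log v_{ij_i})$. By Lemma~\ref{lem:scale} and Lemma~\ref{lem:flow}(a),
\[
\E\,G_1\le\sum_iw_i\Big(p_i-\int_0^{h_i}\log a_i\Big)-\Lambda(\emptyset)+\eps .
\]
Write $\mu G_1+G_2=(G_1+G_2)-(1-\mu)G_1$. Lemma~\ref{lem:realloc} and Lemma~\ref{lem:flow}(b),(d) now give
\begin{equation}\label{eq:gain}
\E[\mu G_1+G_2]\ge\sum_iw_i\Big(\int_0^{\delta_i}r_i-B\max(h_i-\delta_i,q-p_i)-(1-\mu)\Big(p_i-\int_0^{h_i}\log a_i\Big)\Big)-\Gamma-\eps .
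\end{equation}
Substitute \eqref{eq:phi} and \eqref{eq:gain} into \eqref{eq:n12}, and add $1-\gamma$ times \eqref{eq:n0}. Since $\gamma+\nu(1-\mu)=2\nu$, the resulting lower bound is at least $U-\sum_iw_iL_i-\nu\Gamma-\eps$. Lemma~\ref{lem:agent} completes the proof.
\end{proof}

\subsection{Correlated Rounding}

\begin{proof}[Proof of Lemma~\ref{lem:flow}]
Part (a) holds because marginals are preserved and $\log v_{ij}=\log^+v_{ij}+\log a_{ij}$. For the same reason, the content of slot $k$ is distributed as a uniformly random position of $[\delta+k-1,\delta+k)$. Here the positions in $[\delta,h)$ stand for the spill arc.

(b) With probability $\delta$ the exit arc of agent $i$ is used. Then the agent is high, its spill arc is empty, and the items in its slots are free. The sizes in slot $k$ are smallest on $[k,k+\delta)$. So this event contributes at least $\int_k^{k+\delta}a$ to the expected size in slot $k$. Sum over $k$ and use $\alpha_j\ge w_ia_{ij}$.

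(c) If the agent can be low, then $h<1$ and $\ell>0$. Its reserve consists of one item from each slot. These items have size less than $2/3$, so their values equal their sizes. Call these values $\xi^{(1)},\xi^{(2)},\ldots$. If $\delta=0$, then $\xi^{(k)}\ge a(k)$, so $\xi\ge\ell$. If $\delta>0$, then $\xi\ge\lim_{u\uparrow\delta}r(u)\ge0.45\,\ell$. Finally, $(\ell-\xi)^+\le\sum_k(a(k)-\xi^{(k)})^+$. Only positions in $[k,k+\delta)$ contribute to the $k$th term, so its expectation on the event $i\in J$ is at most $\int_k^{k+\delta}(a(k)-a(t))\,dt$.

(d) Let $e_i$ be the current flow on the exit arc of agent $i$, and set
\[
\pi_i=\begin{cases}(1-e_i)\,q/(1-\delta_i)&\text{if }\delta_i\le1-q,\\ 1-e_i(1-q)/\delta_i&\text{otherwise.}\end{cases}
\]
This is an affine decreasing function of $e_i$ with values in $[0,1]$, and initially $\pi_i=q$. A simple cycle passes through the sink at most once. So one iteration changes at most two exit arcs, and if it changes two, it changes them in opposite directions. The multilinear extension $F$ of $f$ is convex along such a move. Hence at the end $\E F(\pi)\ge F(q,\ldots,q)$.

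Now draw a set $T$ containing each $i$ independently with the final probability $\pi_i$. Then $\E\,\Lambda(T)\le\bar\Lambda(q)$. By Lemma~\ref{lem:sub}, $\Lambda(J)\le\Lambda(T)+B\sum_{i\in T\setminus J}w_i$. If $\delta_i\le1-q$, then $i\in T\setminus J$ forces the spill arc to be used, which has probability $h_i-\delta_i$. Otherwise $i\in J$ implies $i\in T$, so $\Pr[i\in T\setminus J]=q-p_i$.
\end{proof}

\subsection{Reallocation along Alternating Paths}

\begin{proof}[Proof of Lemma~\ref{lem:realloc}]
Let $(y,z)$ attain $f(J)$, and let $\val(j)\le\alpha_j$ be the contribution of item $j$ to the objective. Start one random walk at each free item. At item $j$, the walk chooses one of the variables $y_{ij},z_{ij}$ ($i\in\cA$) with probability equal to its value, and it stops with the remaining probability. If it chooses $y_{ij}$ for a high agent $i$, it continues at $j_i$. After any other choice it stops.

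Let $\phi_j$ be the expected total number of visits to $j$. Then $\phi_j=1$ for free items, and $\phi_j=0$ for reserve items. The expected number of visits to $j_i$ within $t+1$ steps is $\sum_jy_{ij}$ times the expected number of visits to $j$ within $t$ steps. By induction on $t$, we get $\phi_j\le1$ for all $j$. In particular, all walks stop almost surely.

Put a walk in class $2$ if its last choice is a variable $z_{ij}$, and in class $1$ otherwise. For class $k$, give each variable the expected number of times that walks of this class choose it. This is at most its original value. Let each high agent $i$ complete its unit with a fraction of $j_i$. Walks of the class arrive at $j_i$ exactly as often as they choose a variable $y_{ij}$, so $j_i$ is not overused. Class $1$ uses no variable $z_{ij}$, and class $2$ uses no variable $y_{ij}$ of a low agent. Thus we obtain feasible solutions of $\mathrm{LP}_1$ and $\mathrm{LP}_2$. Adding their gains and using $w_i(1+\log v_{ij_i})\le\alpha_{j_i}$, we get
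\begin{align*}
G_1+G_2&\ge\sum_j\phi_j\val(j)-\sum_{i\notin J}\phi_{j_i}w_i(1+\log v_{ij_i})\\
&\ge\sum_{j\text{ free}}\alpha_j-\sum_j\phi_j\big(\alpha_j-\val(j)\big)\ \ge\ \sum_{j\text{ free}}\alpha_j-\Lambda(J).
\end{align*}

For the second statement, we compare each agent's expected log-value with its term in the objective of $\mathrm{LP}_k$. A high agent receives exactly one item, so its expected log-value is $\sum_jy_{ij}(1+\log v_{ij})-1$.

In $\sigma_1$, a low agent receives at most one new item $j$. If it does, then
\[
\log(\xi_i+v_{ij})\ge\log\min(\xi_i,1/e)+(1+\log v_{ij}).
\]
In $\sigma_2$, let $X$ be the total size of the new items of a low agent. Then $\E X=\sum_jz_{ij}a_{ij}\le B$. The differences between the largest and smallest sizes in the slots sum to at most $1$, so $X$ lies in an interval of length $1$. By Claim~\ref{cl:noise} below, $\E\log(\xi_i+X)\ge\log\min(\xi_i,0.45)+\E X$. Summing over the agents proves the lemma.
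\end{proof}

\begin{claim}\label{cl:noise}
If $X\ge0$ lies in an interval of length $1$ and $\E X\le1.05$, then for every $\xi>0$ we have $\E\log(\xi+X)\ge\log\min(\xi,0.45)+\E X$.
\end{claim}

\section{Rounding via the Tilted Program}

In this section we prove Theorem~\ref{thm:tilt}. Fix an optimal assignment with bundles $O_i$, from which we remove items of value zero. Let $V_i=v_i(O_i)$, and let $b_i=\max_{j\in O_i}v_{ij}/V_i$ be the share of the best item. Let $\pi_i$ now denote the overall probability that Algorithm 1 sets $\beta_i=1/2$. Define
\[
S^\star=\{i:b_i\le0.9\},\qquad W=\sum_{i\notin S^\star}w_i\log\frac1{b_i},\qquad\Pi=\sum_iw_i\pi_i\Big(\one_{S^\star}(i)-\frac1K\Big).
\]
The quantity $\Pi$ measures how well the tilt predicts $S^\star$.

\begin{lemma}\label{lem:star}
$\mu\nu\,\Lambda(S^\star)\le U-\opt+\mu\nu W+\eps$.
\end{lemma}

\begin{lemma}\label{lem:predict}
$\nu\Gamma\le\mu\nu\,\Lambda(S^\star)+\tau(1-\log2)\,\Pi$.
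\end{lemma}

\begin{lemma}\label{lem:exploit}
$N_3\ge\opt-1/e+(1-\log2)\,\Pi+W-\eps$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:tilt}]
Multiply Lemma~\ref{lem:exploit} by $\tau$. Bound $\Pi$ from below by Lemmas~\ref{lem:predict} and~\ref{lem:star}, and use $W\ge0$ and $\tau\ge\mu\nu$.
\end{proof}

\subsection{Covering and Prediction}

\begin{proof}[Proof of Lemma~\ref{lem:star}]
Let $\rho_i=\sum_{j\in O_i}\rho(v_{ij})$. Put $d_i=\rho_i-1-\log V_i$ and $d_0=\sum_j\alpha_j-\sum_iw_i\rho_i$. Taking $b=v_{ij}/V_i$ in \eqref{eq:rho} shows $d_i\ge0$, and $d_0\ge0$ by the definition of the prices. By Lemma~\ref{lem:scale},
\[
d_0+\sum_iw_id_i=\sum_j\alpha_j-1-\opt\le U-\opt+\eps .
\]

We build a solution of \eqref{eq:cov} for $S^\star$. An agent $i\notin S^\star$ takes its best item of $O_i$ through $y$. It contributes $w_i(\rho_i-d_i-\log(1/b_i))$. An agent $i\in S^\star$ takes $O_i$ through $z$, scaled down to total size $B$ if necessary.

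If $O_i$ has size at most $B$, then it contains no item of value at least $1$, because such an item would force size at least $10/9$. The agent then contributes $w_i\rho_i$. Otherwise it contributes $w_iB$. In this case apply \eqref{eq:rho} with $b=v_{ij}/((1-\mu\nu)V_i)$, which is at most $1$ because $1-\mu\nu>0.9$. We obtain
\[
(1-\mu\nu)\rho_i\ge1+\log V_i+\log(1-\mu\nu)\ge1+\log V_i-\mu\nu B,
\]
since $-\log(1-\mu\nu)<0.0841<\mu\nu B$. Thus $\mu\nu(\rho_i-B)\le d_i$. Summing over the agents gives $\mu\nu\,\Lambda(S^\star)\le d_0+\sum_iw_id_i+\mu\nu W$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:predict}]
Let $\Delta_i(\eta)=\E[f(T_\eta\cup\{i\})-f(T_\eta\setminus\{i\})]$. Then $\bar\Lambda'(\eta)=-\sum_i\Delta_i(\eta)$. Monotonicity and submodularity give $f(S^\star)\le f(T)+\sum_{i\in S^\star}(f(T\cup\{i\})-f(T))$ for every $T$. Taking expectations over $T=T_\eta$, we get
\[
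\bar\Lambda(\eta)\le\Lambda(S^\star)+(1-\eta)\sum_{i\in S^\star}\Delta_i(\eta).
\]
Therefore
\[
\frac d{d\eta}\,\frac{\bar\Lambda(\eta)}{(1-\eta)^K}\le\frac{K\,\Lambda(S^\star)}{(1-\eta)^{K+1}}+\frac K{(1-\eta)^K}\sum_i\Big(\one_{S^\star}(i)-\frac1K\Big)\Delta_i(\eta).
\]
Integrate over $[0,q]$ and multiply by $(1-q)^K=1-\mu$. By Step 4 of Algorithm 1,
\[
(1-\mu)\int_0^q\frac{\Delta_i(\eta)}{(1-\eta)^K}\,d\eta=Bw_i\pi_i\,(1-\mu)\int_0^q\frac{d\eta}{(1-\eta)^K}=Bw_i\pi_i\,\frac{\mu-q}{K-1}.
\]
Hence $\Gamma\le\mu\,\Lambda(S^\star)+\frac{BK(\mu-q)}{K-1}\,\Pi$. The lemma follows from the definition of $\tau$.
\end{proof}

\subsection{Exploiting the Prediction}

We need to know the value of a single bundle in \eqref{eq:tilt}.

\begin{claim}\label{cl:bundle}
Let $\beta\in\{1/e,1/2\}$, and let $c_1\ge c_2\ge\cdots>0$ sum to $1$. Put $D=\inf_{t>0}\big(\sum_j\psi_\beta(c_jt)-\log t\big)$. Then:
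\begin{enumerate}
\item[(a)] $D\ge0$;
\item[(b)] if $c_1\le0.9$ and $\beta=1/2$, then $D\ge1-\log2$;
\item[(c)] if $c_1>0.9$, then $D\ge\log(1/c_1)$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of Lemma~\ref{lem:exploit}]
We first show that slot rounding loses nothing against \eqref{eq:tilt}. Fix an agent and its profile in $x'$, and let $\lambda=\max(R(1),m_i)$. Then $\lambda\in[m_i,v_i(\cG)]$. Since $\sum_jx'_{ij}\ge1$, we have $R(1+u)\le\lambda\le R(u)$ for $u\in[0,1)$.

Put $v=v(u)/\lambda$ and $r=R(1+u)/\lambda$, so that $(1-v)^+\le r\le1$. The function $r\mapsto\log(v+r)+\beta(1-r)$ is concave. Its values at the two endpoints are the two terms in the definition of $\psi_\beta(v)$. Also $\psi_\beta(t)\le\beta t$ for $t\le1$. Hence
\[
\log\frac{R(u)}\lambda\ge\psi_\beta(v)+\beta r-\beta\ge\sum_{k\ge0}\psi_\beta\Big(\frac{v(u+k)}\lambda\Big)-\beta .
\]
Integrating over $u$ and applying Lemma~\ref{lem:slot} shows that the agent's expected log-value is at least $g_i$.

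Next we evaluate \eqref{eq:tilt} at the optimal assignment. Substituting $t=V_i/\lambda$ shows that $g_i=\log V_i-\beta_i+D$ is feasible, where $D$ is the quantity of Claim~\ref{cl:bundle} for the shares $v_{ij}/V_i$, $j\in O_i$. Taking expectations over the $\beta_i$, we get
\[
N_3\ge\opt-\frac1e+\sum_iw_i\pi_i\Big((1-\log2)\one_{S^\star}(i)-\Big(\frac12-\frac1e\Big)\Big)+W-\eps .
\]
Finally, $\frac12-\frac1e<0.1322<(1-\log2)/K$.
\end{proof}

\section{Conclusion and Open Questions}

Weighted Nash Social Welfare with additive valuations can be approximated within $1.433$, which is strictly below the integrality gap of its configuration LP. The main open question is the optimal ratio. Assuming the Unique Games Conjecture and $\mathrm{NP}\not\subseteq\mathrm{BPP}$, it lies between $1.076$ and $1.433$.

A natural next target is $\sqrt2$, which is known for lexicographic valuations. Our analysis does not reach it. The two reallocations together receive only the weight $\gamma\approx0.21$, because slot rounding has to pay for their poorer reserves. The tilted program is also rounded without any reallocation. Removing either loss would improve the ratio. We also leave open whether the algorithm can be derandomized.

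\appendix

\section{Omitted Proofs and Lemmas}\label{app:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:slot}]
The profiles define a fractional matching between slots and items that saturates the slots. Decompose it into integral matchings and sample one. For any event $\mathcal E$ of probability $u$, bounding each slot separately gives $\E[v_i(S_i)\one_{\mathcal E}]\le\int_0^uR_i$, with equality for $u=1$. So $v_i(S_i)$ is majorized by the non-increasing function $R_i$ on $[0,1)$. The Hardy--Littlewood--P\'olya inequality for the concave function $\log$ gives the claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:scale}]
Let $\kappa=1+\eps/(3m)$, and round the positive values down to powers of $\kappa$. Let $v_{\min}$ and $v_{\max}$ be the extreme positive values. Let $\mathcal B=\{1,\kappa^{-1},\kappa^{-2},\ldots\}$, stopping at the first element that is at most $v_{\min}/(\kappa mv_{\max})$. Solve the following linear program, with $b$ ranging over $\mathcal B$:
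\[
\max_{x\ge0}\ \sum_{i,j,b}w_ix_{ijb}\,b\log\frac{v_{ij}}b\qquad\text{s.t.}\qquad\sum_{j,b}b\,x_{ijb}=1\ \ \forall i,\qquad\sum_{i,b}x_{ijb}\le1\ \ \forall j .
\]
It is feasible because $\opt>-\infty$. After dividing the objective by $\log\kappa$ it is rational and of polynomial size. Put $x_{ij}=\sum_bx_{ijb}$. Write the optimal dual variables as $w_i(\log\lambda_i-1)$ and $\alpha_j'\ge0$. Then $\sum_j\alpha'_j=\sum_{i,j}x_{ij}\alpha'_j$, and
\[
\alpha_j'\ge w_i\,b\Big(1+\log\frac{v_{ij}}{\lambda_ib}\Big),\qquad\text{with equality if }x_{ijb}>0 .
\]
The right side is strictly concave in $b$, and its maximum on $(0,1]$ is at $\min(1,v_{ij}/\lambda_i)$. So every used $b$ is a grid point adjacent or equal to this maximizer.

Each agent uses some $b\ge1/m$, so $\lambda_i\le\kappa mv_{\max}$. Hence all the maximizers lie within the range of the grid, and every used $b$ satisfies
\[
\min\big(1,v_{ij}/(\kappa\lambda_i)\big)\le b\le\min\big(1,\kappa v_{ij}/\lambda_i\big).
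\]
By continuity there is $\lambda_i'\in[\lambda_i/\kappa,\kappa\lambda_i]$ with $\sum_jx_{ij}\min(1,v_{ij}/\lambda_i')=1$. Divide the values of agent $i$ by $\lambda'_i$. The number $\lambda_i'$ is either unique and rational, or can be taken to be a power of $\kappa$, which we store by its exponent. Later steps use scaled values only through sizes, logarithms, and ratios.

The maximum over the grid is within $\log\kappa$ of the maximum in \eqref{eq:rho}, and $t\mapsto\rho(e^t)$ is $1$-Lipschitz. So in the scaled instance $\alpha_j\le\alpha_j'+2\log\kappa$, and $w_i\rho(v_{ij})\ge\alpha_j'-\log\kappa$ whenever $x_{ij}>0$. Therefore
\[
\sum_j\alpha_j\le\sum_{i,j}w_ix_{ij}\rho(v_{ij})+3m\log\kappa\le1+U+\eps .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sub}]
Monotonicity is clear. Deleting the variables $z_{ij}$ of agent $i$ loses at most $Bw_i$. By LP duality, $f(J)$ is the minimum over $\lambda,\theta\ge0$ of
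\[
\sum_i\lambda_i+B\sum_{i\in J}\theta_i+\sum_jP_j,\qquad P_j=\max\Big\{0,\ \max_i\big(w_i(1+\log v_{ij})-\lambda_i\big),\ \max_ia_{ij}(w_i-\theta_i)\Big\}.
\]
Take minimizers for $J$ and $J'$, with values $P_j$ and $P_j'$. Use their coordinatewise minimum for $J\cup J'$, which gives $\max(P_j,P_j')$. Use their coordinatewise maximum for $J\cap J'$, which gives at most $\min(P_j,P_j')$. The total of the terms in $\lambda$ and $\theta$ does not increase. Hence $f(J\cup J')+f(J\cap J')\le f(J)+f(J')$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:noise}]
Since $\log(\xi+X)$ increases with $\xi$ and $\log(1+X/\xi)$ decreases, it suffices to treat $\xi=0.45$. With $Y=0.45+X$, we must show $\E[Y-\log Y]\le0.45-\log0.45=1.248\ldots$.

If $Y\le1.85$ always, this follows from convexity and $1.85-\log1.85<1.235$. Otherwise $Y\ge0.85$ always. Then $\bar Y=\E Y$ lies in $[0.85,1.5]$, and $Y$ has variance at most $1/4$. Use
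\[
\log Y\ge\log\bar Y+\frac{Y-\bar Y}{\bar Y}-\frac{(Y-\bar Y)^2}{2\bar Y\min(Y,\bar Y)}
\]
to get $\E[Y-\log Y]\le\bar Y-\log\bar Y+1/(6.8\,\bar Y)$. This bound is convex in $\bar Y$ and is less than $1.2$ at both endpoints.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:bundle}]
Let $\chi(v)=\min\{\beta v,\log(1+v)\}$. This function is concave and subadditive, and $\chi(v)\ge\log(1+\beta v)$. We have $\psi_\beta\ge\chi$. Indeed, the two agree for $v\le1$. For $1\le v\le3$ we have $\log v\ge\beta(v-1)$, and for $v\ge3$ we have $\log(1+v)\le\beta+\log v$.

(a) We have $\sum_j\psi_\beta(c_jt)\ge\chi(t)\ge\log t$, because $t/e\ge\log t$.

(b) Some subset of the $c_j$ has sum in $[0.1,0.9]$. By subadditivity and concavity, $\sum_j\psi_\beta(c_jt)\ge\chi(0.9t)+\chi(0.1t)$. If $\chi(0.9t)=0.45t$, the right side is $t/2\ge\log t+1-\log2$. Otherwise it is at least
\[
\log\big((1+0.9t)(1+0.05t)\big)\ge\log t+\log\big(0.95+2\sqrt{0.045}\big)>\log t+\log(e/2).
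\]

(c) For all $v>0$ we have $\psi_\beta(v)\ge\min\{\beta+\log v,\log(1+v)\}$. Apply this with $v=c_1t$. If the first term is the minimum, we are done, because $\beta>2\log(1/0.9)$. Otherwise the sum is at least
\[
\log\big((1+c_1t)(1+\beta(1-c_1)t)\big)\ge\log t+\log\Big(c_1+2\sqrt{\beta c_1(1-c_1)}\Big).
\]
For $c_1>0.9$ we have $2\sqrt{\beta c_1(1-c_1)}\ge\sqrt{1-c_1}\ge3(1-c_1)\ge1/c_1-c_1$.
\end{proof}

\section{The Inequality for a Single Agent}\label{app:agent}

\begin{proof}[Proof of Lemma~\ref{lem:agent}]
If $\ell=0$, then $L=\nu Bq<c$. So let $0<\ell\le1$. Put $\theta=0$ if $h-\delta\ge q-p$, and $\theta=\nu B=0.13125$ otherwise. The last term of $L$ equals $(\nu B-\theta)(h-\delta)+\theta(q-p)$. Let $c'=c-\theta q$, so $c'>0.31$.

Add $\nu\int_0^1(s-1)=0$ to $L$, and write $d=1-a$. Then $L=\theta q+\int_0^1\Phi(u)\,du$, where
\[
\Phi=\begin{cases}
(1-\gamma)\log^+\frac1s+2\nu\log\frac1a-\nu d+0.3\big(1-\frac r\ell\big)&\text{on }[0,\delta),\\[2pt]
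(1-\gamma)\log^+\frac1s+2\nu\log\frac1a-\nu d+\nu r+\nu B-\theta&\text{on }[\delta,h),\\[2pt]
\Psi(s)-\theta&\text{on }[h,1),
\end{cases}
\]
and $\Psi(s)=(1-\gamma)\log\frac1s+\nu(s-\mu-\varphi(\ell))$. By \eqref{eq:profile}, the function
\[
X=\frac{1+\ell-s}\ell=\frac d\ell+1-\frac r\ell
\]
has integral $1$. It therefore suffices to prove $\Phi\le c'X$ pointwise.

On $[2/3,1]$ we have $\log(1/t)\le3\log(3/2)(1-t)\le1.217(1-t)$. For $u<h$ we have $s\ge a\ge2/3$, so
\begin{equation}\label{eq:high}
(1-\gamma)\log^+\tfrac1s+2\nu\log\tfrac1a-\nu d\le(d-r)^++0.18\,d,\qquad d\le\tfrac13 .
\end{equation}

\medskip\noindent\textbf{Case 1: $u<\delta$.}
Here $r\ge0.45\,\ell\ge1.35\,\ell d$. So the bound in \eqref{eq:high} is at most $d\max(0.18,\ 1.18-1.35\,\ell)$. This is at most $c'd/\ell$, because $\ell(1.18-1.35\,\ell)<0.26$. Also $0.3(1-r/\ell)\le c'(1-r/\ell)$. Hence $\Phi\le c'X$.

\medskip\noindent\textbf{Case 2: $\delta\le u<h$.}
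Here $r<0.45\,\ell\le0.45$. If $r\ge d$, then
\[
\Phi\le0.18\,d+0.1875-\theta\le c'd+0.55\,c'\le c'X .
\]
If $r<d$, put $g=d-r=1-s\in(0,1/3]$. Then $r\le1/3-g$, so $\Phi\le0.875\,g+0.233-\theta$. Since $\ell\le s$, we have $X=1+g/\ell\ge1/(1-g)$. By the AM--GM inequality,
\[
c'X\ge\frac c{1-g}-\theta\ge0.875\,g+2\sqrt{0.875\,c}-0.875-\theta\ge0.875\,g+0.243-\theta .
\]

\medskip\noindent\textbf{Case 3: $h\le u<1$.}
Here $\ell\le s\le\ell+2/3$. As $\Psi$ is convex and $X$ is affine in $s$, it suffices to check the two endpoints.

\smallskip\noindent\emph{The endpoint $s=\ell$.}
Here $X=1/\ell$, and it suffices to show $\ell\Psi(\ell)+\nu B(q-\ell)^+\le c$. For $q\le\ell\le1/e$, the left side is
\[
-\ell\log\ell+\nu\ell(\ell-\mu)\le1/e-\nu q(\mu-1/e)<0.356 .
\]
On the other three ranges it equals the function $E$ in the following table.
\[
\begin{array}{l|l|c|c|c}
\text{range}&E(\ell)&\ell_0&E(\ell_0)&|E'(\ell_0)|\\\hline
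(0,\,q]&-\ell\log\ell+\nu\ell(\ell-\mu)+\nu B(q-\ell)&0.32&<0.3569&<0.008\\
{[1/e,\,0.45]}&-(1-\mu\nu)\ell\log\ell+\nu\ell^2&0.41&<0.3572&<0.003\\
{[0.45,\,1]}&-(1-\gamma)\ell\log\ell+\nu\ell\log(1/0.45)+\nu\ell^2&0.49&<0.3567&<0.006
\end{array}
\]
Each of these functions has $E''\le-(1-\gamma)+2\nu<-1/2$ on $(0,1]$. So its maximum is at most $E(\ell_0)+E'(\ell_0)^2<c$.

\smallskip\noindent\emph{The endpoint $s=\ell+2/3$.}
Here $X=1/(3\ell)$ and $c'/3>0.103$, so it suffices to show $\ell\Psi(s)\le0.103$.

If $\ell\le1/3$, then $\Psi(s)=(1-\gamma)\log\frac1s+\gamma\log\frac1\ell+\nu(s-\mu)$. We have $(1-\gamma)\log\frac1s\le0.967(\frac13-\ell)$ and $\nu(s-\mu)\le0.125\,\ell+0.003$. The tangent at $\ell=1/4$ gives $\gamma\ell\log\frac1\ell\le0.052+0.08\,\ell$. Hence
\[
\ell\Psi(s)\le0.052+\ell(0.41-0.84\,\ell)<0.103 .
\]
If $\ell\ge1/3$, then $-\varphi(\ell)\le(1+\mu)\log3$. Also $\log s\ge0.766(s-1)$, because $s\in[1,5/3]$. Hence
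\[
\ell\Psi(s)\le\ell(0.44-0.48\,\ell)<0.101 .\qedhere
\]
\end{proof}

\end{document}
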